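\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}

\title{The exact cost of compromise in spatial voting:\\
plurality points in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In spatial voting, voters and proposals are points in Euclidean space and voters prefer nearby proposals. With two or more issues, every proposal may lose to some challenger. Aronov, de Berg, Gudmundsson, and Horton therefore introduced $\beta$-plurality points, which survive every challenge once the distances to them are scaled by $\beta$. They showed that $\beta=\sqrt3/2$ is the best guarantee in the plane and left all higher dimensions open. Filtser and Filtser obtained $\beta\approx0.557$ in every dimension and conjectured that the correct value is always $\sqrt3/2$. We prove this conjecture. We treat a plurality point as a compromise among all majorities, and bound the cost of this compromise by applying linear programming duality to a worst-case instance. We also show how to get within any fixed $\varepsilon>0$ of the guarantee in time polynomial in the number of voters and linear in the dimension.
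\end{abstract}

\section{Introduction}\label{sec:intro}
{\em Spatial voting} is a standard model of collective choice in political science and economics \citep{Black48,Downs57}, and has more recently been studied in computational geometry and AI. Each of $n$ voters has an ideal point in $\R^d$, with one coordinate per issue, and prefers the closer of any two proposals. A {\em plurality point} is a proposal that no challenger can defeat. With a single issue, a median voter provides one. With two or more issues, plurality points exist only under restrictive symmetry conditions \citep{Plott67}.

\citet{ABGH21} proposed to give the incumbent proposal $p$ a multiplicative advantage. For a parameter $\beta\le1$, a voter abandons $p$ for a challenger $q$ only if her distance to $q$ is less than $\beta$ times her distance to $p$. If no challenger attracts a majority, then $p$ is a {\em $\beta$-plurality point}. Let $\beta^*_d$ be the supremum of the values $\beta$ for which every electorate in $\R^d$ has such a point. \citet{ABGH21} proved that $\beta_2^*=\sqrt3/2$ and that $1/\sqrt d\le\beta_d^*\le\sqrt3/2$ for $d\ge3$, and left the exact value as an open problem. \citet{FF24} showed that $\beta^*_d\ge0.557$ for all $d$, and conjectured that $\beta^*_d=\sqrt3/2$ for every $d\ge2$.

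Our approach to this problem has a parallel in opinion formation. \citet{CKV17} model {\em compromise} as minimizing the maximum distance from a player's belief and the opinions of her nearest neighbors. They measure the cost of compromise against the size of nearest-neighbor sets, and relate the two by linear programming duality, exploiting the way these sets overlap. In our setting, the neighborhoods are the majorities of voters nearest to the points of the space, and our compromise minimizes the maximum distance to these points, relative to the radii of their neighborhoods. On the line, \citet{CKV17} can write down a suitable dual solution explicitly. We instead take an optimal dual solution of a worst-case instance and analyze its structure.

\subsection{Technical contribution}
Our main result is that every electorate in $\R^d$ has a $\sqrt3/2$-plurality point. Hence, $\beta_d^*=\sqrt3/2$ for every $d\ge2$, and three voters in the plane are a worst case for any number of issues.

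We first show that the $\beta$-plurality points form an intersection of balls. The existence question then reduces to an inequality about quadratic forms on the probability simplex. Consider a nonnegative symmetric matrix with zero diagonal, and a family of faces of the simplex such that each vertex belongs to more than half of them. We prove that the form attains at least $3/4$ of its maximum on one of these faces. In a smallest counterexample, the number of faces can be reduced to the number of vertices. The optimal dual solution is then a nonnegative {\em square} matrix whose rows have prescribed inner products, like the incidence matrix of a symmetric design, and a counting argument shows that it cannot exist.

The same inequality yields a stronger geometric statement: some point $p$ has at most half of the voters in every open cone with apex $p$ and half-angle $60^\circ$. Finally, we compute a $(\sqrt3/2-\varepsilon)$-plurality point in time $d\cdot n^{\bigO(1/\varepsilon^2)}$. Table~\ref{tab:results} compares our bounds with the best earlier ones known to us.

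\begin{table}[h!]
\centering\small
\begin{tabular}{c l c c}
\hline
$d$ & Previous lower bound & Upper bound & This paper\\
\hline
$2$ & $\sqrt3/2\approx0.866$ \citep{ABGH21} & $\sqrt3/2$ & (already tight)\\
$3$ & $1/\sqrt3\approx0.577$ \citep{ABGH21} & $\sqrt3/2$ & $\sqrt3/2$ (Thm.~\ref{thm:tight})\\
$\ge4$ & $0.557$ \citep{FF24} & $\sqrt3/2$ & $\sqrt3/2$ (Thm.~\ref{thm:tight})\\
\hline
\end{tabular}
\caption{Bounds on $\beta_d^*$. The upper bound is due to \citet{ABGH21}.}
\label{tab:results}
\end{table}

\subsection{Related work}
Algorithms that find an exact plurality point, when there is one, are given by \citet{BGM18}. Classical responses to non-existence include the yolk \citep{McKelvey86} and supermajority requirements \citep{CN88}. The planar bound of \citet{ABGH21} uses three concurrent halving lines at angles of $60^\circ$; our statement about cones extends a consequence of that construction to every dimension. Centerpoint theorems for cones were studied by \citet{EHM09}.

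\citet{FF24} also consider arbitrary metric spaces, for which they prove a guarantee of $\sqrt2-1$ and show that no guarantee can exceed $1/2$. Plurality points are closely related to the single-center case of proportionally fair clustering \citep{CFLM19,MS20,KP24}. \citet{CDO26a,CDO26b} have recently studied that problem in general metric spaces. Our result is specific to Euclidean distances.

The proof uses several classical ideas. Studying a maximizer of a quadratic form that has minimal support goes back to \citet{MS65}, and Theorem~\ref{thm:form} can be seen as a weighted relative of their theorem for $K_4$-free graphs. The passage from a conditionally negative definite matrix to Euclidean distances is due to \citet{Schoenberg35}. Deriving the column relations of a square matrix from its row relations is the argument of \citet{Ryser50} for symmetric designs. Our algorithm combines the relaxation method of \citet{MS54} with an enumeration in the spirit of core-sets \citep{BHI02}.

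\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:properties} describes plurality points in terms of majority radii. The duality argument is in Section~\ref{sec:form}. We use it in Section~\ref{sec:existence} to determine $\beta_d^*$. Section~\ref{sec:algorithm} contains the algorithm, and Section~\ref{sec:discussion} lists some remaining questions.

\section{Definitions and notation}\label{sec:prelim}
An {\em electorate} is a multiset $V$ of $n\ge1$ points of $\R^d$, called voters; voters are always counted with multiplicity. We write $|\cdot|$ for the Euclidean norm and $B(c,r)$ for the closed ball with center $c$ and radius $r$.

Let $\beta\in(0,1)$. A point $q$ {\em $\beta$-beats} a point $p$ if more than $n/2$ voters $v$ satisfy
$$|v-q|<\beta\,|v-p|.$$
The point $p$ is a {\em $\beta$-plurality point} if no $q\in\R^d$ $\beta$-beats it. This is the definition of \citet{FF24}. \citet{ABGH21} let indifferent voters abstain, which leads to the same value of $\beta^*_d$: their condition implies ours, and ours implies theirs for every smaller $\beta$.

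The {\em majority radius} $\rho(c)$ of a point $c\in\R^d$ is the distance from $c$ to its $(\lfloor n/2\rfloor+1)$-th nearest voter. So, $B(c,\rho(c))$ is the smallest ball centered at $c$ that contains more than $n/2$ voters. For a point $p$ and a unit vector $u$, let
$$C(p,u)=\left\{z\in\R^d:\ \langle z-p,u\rangle>\tfrac12|z-p|\right\}$$
be the open cone with apex $p$, axis $u$, and half-angle $60^\circ$.

Let $[m]=\{1,\dots,m\}$. A family $\JJ$ of nonempty subsets of $[m]$ is a {\em majority family} if there are weights $w_J\ge0$ such that
$$\sum_{J\in\JJ:\,i\in J}w_J>\frac12\sum_{J\in\JJ}w_J\qquad\text{for every }i\in[m].$$
For nonempty $J\subseteq[m]$, let $\Delta(J)$ be the set of probability vectors in $\R^m$ whose support is contained in $J$. The standard basis vectors are denoted by $e_1,\dots,e_m$. An $m\times m$ matrix $H$ is {\em admissible} if it is symmetric, has nonnegative entries, and has zero diagonal. For such a matrix, we define
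$$L_H(J)=\max_{x\in\Delta(J)}x^\T Hx.$$

The following electorate, taken from \citet{ABGH21}, illustrates the geometric definitions.

\begin{example}\label{ex:triangle}
Let $d\ge2$ and let the voters be three unit vectors $v_1,v_2,v_3$ with sum $0$, so that $\langle v_i,v_j\rangle=-1/2$ for $i\ne j$. The midpoint of $v_1$ and $v_2$ is at distance $\sqrt3/2$ from both, so it $\beta$-beats the origin whenever $\beta>\sqrt3/2$. The point $-2v_i$ is at distance $3$ from $v_i$ and at distance $\sqrt3$ from the other two voters. Hence, $\rho(-2v_i)=\sqrt3$.
\end{example}

\section{Some properties about plurality points and majorities}\label{sec:properties}
Our first lemma eliminates the challengers from the definition. It relies on the fact that the points attracted by a challenger form a ball (a ball of Apollonius), which was also used in the earlier work on the problem.

\begin{lemma}\label{lem:balls}
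Let $\beta\in(0,1)$, let $p,q\in\R^d$, and let $c=p+(q-p)/(1-\beta^2)$. Then, $q$ $\beta$-beats $p$ if and only if $\rho(c)<\beta|c-p|$. Consequently, the set of $\beta$-plurality points is
$$\bigcap_{c\in\R^d}B\big(c,\rho(c)/\beta\big).$$
\end{lemma}

\begin{proof}
Translate so that $p=0$; then $q=(1-\beta^2)c$. For every $v$, we have
$$|v-q|^2-\beta^2|v|^2=(1-\beta^2)\left(|v-c|^2-\beta^2|c|^2\right).$$
So, $q$ $\beta$-beats $p$ exactly when more than $n/2$ voters are at distance less than $\beta|c|$ from $c$, i.e., when $\rho(c)<\beta|c|$. The second statement follows because, for fixed $p$, the map $q\mapsto c$ is a bijection of $\R^d$.
\end{proof}

The next lemma collects everything that we need to know about majority families.

\begin{lemma}\label{lem:family}
Let $\JJ$ be a majority family on $[m]$.
\begin{enumerate}
\item[(a)] Any two elements of $[m]$ belong to a common member of $\JJ$.
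\item[(b)] For every nonempty $M\subseteq[m]$, the nonempty sets $J\cap M$ with $J\in\JJ$ form a majority family on $M$.
\item[(c)] Some subfamily of $\JJ$ with at most $m$ members is a majority family on $[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two subfamilies that each carry more than half of the weight must intersect, which gives (a). For (b), transfer the weight of each $J$ to $J\cap M$ and discard the weight of the empty set. For (c), let $s_J\in\R^m$ be equal to $1$ on $J$ and to $-1$ elsewhere. The majority condition says that all coordinates of $\sum_Jw_Js_J$ are positive. By Carath\'eodory's theorem for cones, this same vector is a nonnegative combination of at most $m$ of the vectors $s_J$.
\end{proof}

\section{An upper bound for majority families}\label{sec:form}
This section proves our main inequality (Theorem~\ref{thm:form}). We start with a lemma about square matrices, which will be applied to an optimal dual solution. For a nonnegative vector $a$, we write $\sqrt a$ for its entrywise square root.

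\begin{lemma}\label{lem:square}
Let $m\ge3$ and let $P$ be a nonnegative $m\times m$ matrix whose entries sum to $1$, with positive row sums $a_1,\dots,a_m$ and positive column sums $b_1,\dots,b_m$. Define $Q_{it}=P_{it}/\sqrt{a_ib_t}$. Suppose that all entries of $Q$ are at most $1/2$ and that, for some $\gamma\in(0,1)$,
\begin{align}\label{eq:rows}
QQ^\T=\gamma I+(1-\gamma)\sqrt a\sqrt a^{\,\T}.
\end{align}
Then, $\gamma\le1/4$.
\end{lemma}

\begin{proof}
Assume that $\gamma>1/4$. By the definition of $Q$, we have $Q\sqrt b=\sqrt a$ and $Q^\T\sqrt a=\sqrt b$. The right-hand side of (\ref{eq:rows}) is positive definite, so the square matrix $Q$ is invertible. Multiplying (\ref{eq:rows}) by $Q$ on the right, and then by $Q^{-1}$ on the left, gives
\begin{align}
QQ^\T Q&=\gamma Q+(1-\gamma)\sqrt a\sqrt b^{\,\T},\label{eq:cube}\\
Q^\T Q&=\gamma I+(1-\gamma)\sqrt b\sqrt b^{\,\T}.\label{eq:columns}
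\end{align}

Fix a positive entry $q=Q_{it}$ and let $s=\sqrt{a_ib_t}$. We have $(QQ^\T Q)_{it}=\sum_{j,k}Q_{ik}Q_{jk}Q_{jt}$, where all terms are nonnegative. Keep only the terms with $j=i$ or $k=t$; the single term with both properties equals $q^3$. Using (\ref{eq:rows})--(\ref{eq:columns}) and $a_i+b_t\ge2s$, we obtain
\begin{align*}
\gamma q+(1-\gamma)s&\ge q\left((QQ^\T)_{ii}+(Q^\T Q)_{tt}-q^2\right)\\
&=q\left(2\gamma+(1-\gamma)(a_i+b_t)-q^2\right)\\
&\ge q\left(2\gamma+2(1-\gamma)s-q^2\right),
\end{align*}
or, equivalently,
\begin{align}\label{eq:entry}
q(\gamma-q^2)\le(1-\gamma)\,s\,(1-2q).
\end{align}
The left-hand side is positive since $q^2\le1/4<\gamma$. Hence, $1-2q>0$. Using $\gamma>1/4$ on both sides of (\ref{eq:entry}) yields
$$\tfrac14\,q(1-2q)(1+2q)<\tfrac34\,s\,(1-2q).$$
We multiply by $4q/(1-2q)$ and use $qs=P_{it}$ to get $q^2+2q^3<3P_{it}$. Summing over the positive entries gives
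\begin{align}\label{eq:less}
\sum_{i,t}Q_{it}^2+2\sum_{i,t}Q_{it}^3<3.
\end{align}

We now bound both sums from below. Let $S=\sum_{i,t}Q_{it}^2$. Taking traces in (\ref{eq:rows}), we have
$$S=1+(m-1)\gamma>\frac{m+3}{4}\ge\frac32.$$
Also, $\sum_{i,t}Q_{it}\le\frac12\sum_{i,t}\left(P_{it}/a_i+P_{it}/b_t\right)=m$. So, by the Cauchy--Schwarz inequality,
$$\sum_{i,t}Q_{it}^3\ge\frac{S^2}{m}>\frac{(m+3)^2}{16m}\ge\frac34.$$
The last two displays contradict (\ref{eq:less}).
\end{proof}

\begin{theorem}\label{thm:form}
For every admissible $m\times m$ matrix $H$ and every majority family $\JJ$ on $[m]$,
$$L_H([m])\le\frac43\,\max_{J\in\JJ}L_H(J).$$
\end{theorem}

\begin{proof}
Assume otherwise, and consider a counterexample with $m$ as small as possible. If $m\le2$, then $[m]\in\JJ$ by Lemma~\ref{lem:family}(a); so $m\ge3$. By scaling $H$, we may assume that $L_H(J)\le1$ for all $J\in\JJ$, while $L_H([m])>4/3$. These properties survive when we pass to a subfamily, so by Lemma~\ref{lem:family}(c) we may also assume that
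$$|\JJ|\le m.$$

We keep $\JJ$ fixed and make the instance as bad as possible. That is, we replace $H$ by the matrix in an optimal solution $(H,a)$ of the program
\begin{align*}
\text{maximize}&\quad a^\T Ha\\
\text{subject to}&\quad x^\T Hx\le1,\quad\forall J\in\JJ,\ \forall x\in\Delta(J)\\
&\quad H\text{ is admissible},\quad a\in\Delta([m]).
\end{align*}
By Lemma~\ref{lem:family}(a), the constraints include those for $x=(e_i+e_j)/2$, which give $H_{ij}\le2$. So, the feasible set is compact and an optimal solution exists. Let $L>4/3$ be its value, and let
$$\gamma=1-1/L\in(1/4,1).$$
Claims~\ref{claim:concave}--\ref{claim:half} describe this solution. We will then obtain a contradiction to Lemma~\ref{lem:square}.

\begin{claim}\label{claim:concave}
For every $i\in[m]$, it holds that $a_i>0$ and $(Ha)_i=L$. Furthermore, $z^\T Hz<0$ for every nonzero vector $z$ whose coordinates sum to $0$.
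\end{claim}

\begin{proof}
By the minimality of $m$ and Lemma~\ref{lem:family}(b), every $x\in\Delta([m])$ with a zero coordinate satisfies $x^\T Hx\le4/3<L$. So, $a$ is a maximizer in the relative interior of the simplex. All coordinates of $Ha$ are therefore equal, and their common value is $a^\T Ha=L$. Given $z$, choose $\tau>0$ so that $a+\tau z$ belongs to the simplex and has a zero coordinate. Then, $L>(a+\tau z)^\T H(a+\tau z)=L+\tau^2z^\T Hz$.
\end{proof}

Taking $z=e_i-e_j$ shows that $H_{ij}>0$ for $i\ne j$. Moreover, $\|z\|=\sqrt{-z^\T Hz}$ is a Euclidean norm on the vectors whose coordinates sum to $0$. For $x,y\in\Delta([m])$, we have
\begin{align}\label{eq:norm}
\|x-y\|^2=2x^\T Hy-x^\T Hx-y^\T Hy.
\end{align}

Let $X=\bigcup_{J\in\JJ}\Delta(J)$, and call $x\in X$ {\em tight} if $x^\T Hx=1$. By Claim~\ref{claim:concave}, the form $x^\T Hx$ is strictly concave on the simplex. Hence, each $\Delta(J)$ contains at most one tight vector, and there are at most $m$ tight vectors in total. A tight vector $x$ maximizes the form among the probability vectors with the same support, so
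\begin{align}\label{eq:tight}
(Hx)_i=1\qquad\text{whenever }x_i>0.
\end{align}
For fixed $a$, our program is linear in $H$. The next claim extracts a dual solution.

\begin{claim}\label{claim:dual}
There are tight vectors $x^1,\dots,x^m$ and positive numbers $b_1,\dots,b_m$ such that
\begin{align}\label{eq:design}
\sum_{t=1}^mb_tx^t=a\qquad\text{and}\qquad\sum_{t=1}^mb_t\,x^t(x^t)^\T=\gamma\diag(a)+(1-\gamma)aa^\T.
\end{align}
\end{claim}

\begin{proof}
We first show that $(a_ia_j)_{i<j}$ is a nonnegative combination of the finitely many vectors $(x_ix_j)_{i<j}$ with $x$ tight. Otherwise, Farkas' lemma gives a symmetric matrix $G$ with zero diagonal such that $a^\T Ga>0$ and $x^\T Gx\le0$ for all tight $x$. After subtracting a small positive multiple of $H$ from $G$, we still have $a^\T Ga>0$, and now $x^\T Gx<0$ for all tight $x$.

The compact set $\{x\in X:x^\T Gx\ge0\}$ then contains no tight vector, so $x^\T Hx$ is bounded away from $1$ on it. Hence, for small $\delta>0$, we have $x^\T(H+\delta G)x\le1$ on all of $X$. For small $\delta$, the matrix $H+\delta G$ is also admissible, because the off-diagonal entries of $H$ are positive. Since $a^\T(H+\delta G)a>L$, this contradicts optimality.

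So, there are $r\le m$ tight vectors $x^1,\dots,x^r$ and positive numbers $b_1,\dots,b_r$ with
\begin{align}\label{eq:offdiagonal}
\sum_{t=1}^rb_tx^t_ix^t_j=\frac{a_ia_j}{L}=(1-\gamma)a_ia_j\qquad\text{for all }i\ne j.
\end{align}
Multiply (\ref{eq:offdiagonal}) by $H_{ij}$ and sum over $j\ne i$. As $H_{ii}=0$, we get $\sum_tb_tx_i^t(Hx^t)_i=a_i(Ha)_i/L$. By (\ref{eq:tight}) and Claim~\ref{claim:concave}, this says that $\sum_tb_tx^t_i=a_i$.

The matrices $\sum_tb_tx^t(x^t)^\T$ and $\gamma\diag(a)+(1-\gamma)aa^\T$ agree off the diagonal by (\ref{eq:offdiagonal}), and the $i$-th row of each sums to $a_i$. Therefore, they are equal. The first has rank at most $r$ and the second is positive definite, so $r=m$.
\end{proof}

Define $y^t_i=b_tx^t_i/a_i$. By (\ref{eq:design}), we have $\sum_ty^t_i=1$ for every $i$.

\begin{claim}\label{claim:half}
For all $i,t\in[m]$, it holds that $x_i^t\le1/2$ and $y_i^t\le1/2$.
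\end{claim}

\begin{proof}
If a convex combination of vectors of equal positive norm is zero, then no coefficient exceeds $1/2$, by the triangle inequality. We use this fact twice.

Fix $t$. We have $\sum_ix_i^t(e_i-x^t)=0$. Whenever $x^t_i>0$, equations (\ref{eq:norm}) and (\ref{eq:tight}) give $\|e_i-x^t\|^2=2-0-1=1$. So, $x_i^t\le1/2$.

Now fix $i$, and let $g=\gamma e_i+(1-\gamma)a$. Dividing the $i$-th column of the matrix identity in (\ref{eq:design}) by $a_i$ gives $\sum_ty_i^tx^t=g$, i.e., $\sum_ty_i^t(x^t-g)=0$. Consider any $t$ with $y_i^t>0$; then $x_i^t>0$. By Claim~\ref{claim:concave}, equation (\ref{eq:tight}), and $(1-\gamma)L=1$,
\begin{align*}
g^\T Hx^t&=\gamma+(1-\gamma)L=1+\gamma,\\
g^\T Hg&=2\gamma(1-\gamma)L+(1-\gamma)^2L=1+\gamma.
\end{align*}
Hence, $\|x^t-g\|^2=2(1+\gamma)-1-(1+\gamma)=\gamma$, which is positive and independent of $t$. So, $y_i^t\le1/2$.
\end{proof}

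To finish, let $P_{it}=b_tx_i^t$. This nonnegative $m\times m$ matrix has row sums $a_i$ and column sums $b_t$, and its entries sum to $1$. The matrix $Q$ of Lemma~\ref{lem:square} has entries $Q_{it}=\sqrt{x_i^ty_i^t}$, which are at most $1/2$ by Claim~\ref{claim:half}. Furthermore, $(QQ^\T)_{ij}=\sum_tb_tx_i^tx_j^t/\sqrt{a_ia_j}$, so (\ref{eq:rows}) follows from (\ref{eq:design}). Lemma~\ref{lem:square} gives $\gamma\le1/4$, a contradiction.
\end{proof}

The strictness of the majority is essential. For $m=4$, the six pairs cover each element exactly half of the time and also have property (a) of Lemma~\ref{lem:family}. Yet, if all off-diagonal entries of $H$ equal $1$, then $L_H([4])=3/4$ while $L_H(J)=1/2$ for every pair $J$.

\section{Existence and quality of plurality points}\label{sec:existence}
We now return to electorates. We determine $\beta_d^*$ in Theorems~\ref{thm:main} and~\ref{thm:tight}, and then strengthen the existence statement in Theorem~\ref{thm:cones}.

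\subsection{The tight bound}
In geometric terms, Theorem~\ref{thm:form} says that cones containing majorities cannot surround their common apex.

\begin{lemma}\label{lem:surround}
Let $p\in\R^d$ and let $u_1,\dots,u_m$ be unit vectors such that each cone $C(p,u_i)$ contains more than $n/2$ voters. Then, the convex hull of $u_1,\dots,u_m$ does not contain $0$.
\end{lemma}

\begin{proof}
For each voter $v$, let $J_v=\{i\in[m]:v\in C(p,u_i)\}$. The nonempty sets $J_v$, weighted by their multiplicities, form a majority family. The matrix with entries $H_{ij}=1-\langle u_i,u_j\rangle$ is admissible, and
$$x^\T Hx=1-\Big|\sum_ix_iu_i\Big|^2\qquad\text{for all }x\in\Delta([m]).$$
If $x\in\Delta(J_v)$, then $\langle v-p,\sum_ix_iu_i\rangle>\frac12|v-p|$, which implies that $|\sum_ix_iu_i|>1/2$. So, $L_H(J_v)<3/4$ for every nonempty $J_v$. By Theorem~\ref{thm:form}, $L_H([m])<1$, i.e., no convex combination of the vectors $u_i$ is zero.
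\end{proof}

\begin{theorem}\label{thm:main}
Every electorate in $\R^d$ has a $\sqrt3/2$-plurality point.
\end{theorem}

\begin{proof}
If more than $n/2$ voters share a location, then no point can $\sqrt3/2$-beat that location. So, assume that $\rho(c)>0$ for all $c$. By Lemma~\ref{lem:balls} and compactness, it suffices to show that any finitely many of the balls $B(c,2\rho(c)/\sqrt3)$ have a common point.

Let $F\subset\R^d$ be a nonempty finite set of centers, and define
$$\cost(p)=\max_{c\in F}\frac{|p-c|}{\rho(c)}.$$
This function is continuous and tends to infinity with $|p|$, so it has a minimizer. This is our compromise. We translate it to the origin, and must show that $\cost(0)\le2/\sqrt3$.

Assume otherwise. Let $c_1,\dots,c_m$ be the centers that attain the maximum in $\cost(0)$, so that $\rho(c_i)^2<\frac34|c_i|^2$, and let $u_i=c_i/|c_i|$. The convex hull of the vectors $u_i$ contains $0$. Indeed, if it did not, some direction would have positive inner product with all of them, and a short step in that direction would decrease the cost.

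Every voter $v\in B(c_i,\rho(c_i))$ satisfies $|v-c_i|^2<\frac34|c_i|^2$, and hence
$$2|c_i|\langle v,u_i\rangle>|v|^2+\tfrac14|c_i|^2\ge|v|\,|c_i|.$$
That is, $v\in C(0,u_i)$. So, each cone $C(0,u_i)$ contains more than $n/2$ voters, which contradicts Lemma~\ref{lem:surround}.
\end{proof}

The matching upper bound is due to \citet{ABGH21}; we include a short derivation for completeness.

\begin{theorem}\label{thm:tight}
For every $d\ge2$, it holds that $\beta^*_d=\sqrt3/2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives $\beta_d^*\ge\sqrt3/2$. Conversely, let $p$ be a $\beta$-plurality point of the electorate in Example~\ref{ex:triangle}. The average of $|p+2v_i|^2$ over the three voters is $|p|^2+4$, so $|p+2v_i|\ge2$ for some $i$. By Lemma~\ref{lem:balls}, $2\beta\le\rho(-2v_i)=\sqrt3$.
\end{proof}

\subsection{A stronger statement for cones}
By the calculations in the proofs of Lemma~\ref{lem:balls} and Theorem~\ref{thm:main}, when $\beta=\sqrt3/2$ the voters that a challenger takes from $p$ all lie in a single cone $C(p,u)$. A fixed-point argument allows us to exclude majorities from all such cones.

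\begin{theorem}\label{thm:cones}
For every electorate in $\R^d$, there is a point $p$ such that, for every unit vector $u$, the cone $C(p,u)$ contains at most $n/2$ voters.
\end{theorem}

\begin{proof}
Let $K(p)$ be the set of unit vectors $u$ for which $C(p,u)$ contains more than $n/2$ voters, and assume that $K(p)$ is nonempty for every $p$. Let $R>3\max_{v\in V}|v|$. The sets $\{p:u\in K(p)\}$ are open and cover $B(0,R)$. A partition of unity subordinate to a finite subcover gives a continuous map $f$ on $B(0,R)$ such that $f(p)$ is a convex combination of vectors in $K(p)$. By Lemma~\ref{lem:surround}, $f$ never vanishes.

By Brouwer's theorem, the map $p\mapsto Rf(p)/|f(p)|$ has a fixed point $p$. This point satisfies $|p|=R$ and $\langle p,f(p)\rangle>0$. However, for any $u\in K(p)$ and any voter $v\in C(p,u)$,
$$\langle p,u\rangle<\langle v,u\rangle-\tfrac12|v-p|\le|v|-\tfrac12(R-|v|)<0.$$
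Hence, $\langle p,f(p)\rangle<0$, a contradiction.
\end{proof}

\section{Complexity of plurality points}\label{sec:algorithm}
We now show how to approach the guarantee of Theorem~\ref{thm:main} efficiently, even when the dimension is large. Arithmetic operations, comparisons, and square roots count as single steps, and we assume that $n\ge2$. Fix $\varepsilon\in(0,1/2)$, and let
$$\beta=\sqrt3/2,\qquad\beta_1=\beta-\varepsilon,\qquad\beta_2=\beta-\varepsilon/2.$$
We use a standard property of projections. If $z'$ is the point of a closed ball that is nearest to $z$, then every point $w$ of the ball satisfies
\begin{align}\label{eq:projection}
|z'-w|^2\le|z-w|^2-|z-z'|^2.
\end{align}

Given a point $p$, we define a list $\mathcal{Q}(p)$ of challengers. For each sequence of at most $16/\varepsilon^2$ voters, start at $p$, project onto the ball $B(v,\beta_1|v-p|)$ for each voter $v$ of the sequence in turn, and add the resulting point to the list.

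\begin{lemma}\label{lem:list}
If some point $\beta_1$-beats $p$, then some point of $\mathcal{Q}(p)$ $\beta_2$-beats $p$.
\end{lemma}

\begin{proof}
Suppose that $q$ $\beta_1$-beats $p$, and let $W$ consist of the voters $v$ with $|v-q|<\beta_1|v-p|$. Then, $0<|q-p|<2|v-p|$ for every $v\in W$. Start with $z=p$. As long as some $v\in W$ has $|v-z|\ge\beta_2|v-p|$, project $z$ onto $B(v,\beta_1|v-p|)$. This ball contains $q$, and the step has length at least $\frac\varepsilon2|v-p|\ge\frac\varepsilon4|q-p|$. By (\ref{eq:projection}), each step decreases $|z-q|^2$ by at least $\frac{\varepsilon^2}{16}|q-p|^2$. So, the process stops after at most $16/\varepsilon^2$ steps, at a point of $\mathcal{Q}(p)$ that $\beta_2$-beats $p$.
\end{proof}

\begin{theorem}\label{thm:algorithm}
Given an electorate in $\R^d$ and $\varepsilon\in(0,1/2)$, a $(\sqrt3/2-\varepsilon)$-plurality point can be computed in time $d\cdot n^{\bigO(1/\varepsilon^2)}$.
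\end{theorem}

\begin{proof}
The algorithm starts at a voter $p$ whose majority radius is smallest among all voters; call this radius $\rho_0$. As long as some $q\in\mathcal{Q}(p)$ $\beta_2$-beats $p$, it sets $c=p+(q-p)/(1-\beta_2^2)$ and replaces $p$ by its projection onto $B(c,\rho(c)/\beta)$. By Lemma~\ref{lem:list}, the final point is a $\beta_1$-plurality point. The initialization and each round take time $d\cdot n^{\bigO(1/\varepsilon^2)}$, so it remains to bound the number of moves.

Let $p^*$ be a $\beta$-plurality point, which exists by Theorem~\ref{thm:main}. By Lemma~\ref{lem:balls}, initially $|p-p^*|\le\rho_0/\beta$. If $\rho_0=0$, then $p=p^*$ and no move is made. So, assume that $\rho_0>0$, and consider any move.

By Lemma~\ref{lem:balls}, we have $\rho(c)<\beta_2|c-p|$ and $p^*\in B(c,\rho(c)/\beta)$. Hence, $|p-p^*|\le2|c-p|$, and the length of the move is
$$\delta=|c-p|-\rho(c)/\beta>\frac\varepsilon2|c-p|\ge\frac\varepsilon4|p-p^*|.$$
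By (\ref{eq:projection}), the move multiplies $|p-p^*|^2$ by at most $1-\varepsilon^2/16$.

On the other hand, any voter $v\in B(c,\rho(c))$ has $\rho(v)\le2\rho(c)$, so $\rho(c)\ge\rho_0/2$. Therefore, just before the move,
$$|p-p^*|\ge\delta>\frac\varepsilon2|c-p|>\frac\varepsilon2\rho(c)\ge\frac\varepsilon4\rho_0.$$
Together with the initial bound $|p-p^*|\le\rho_0/\beta$, this limits the number of moves to $\bigO(\varepsilon^{-2}\log(1/\varepsilon))$.
\end{proof}

\section{Open problems and extensions}\label{sec:discussion}
We have shown that an advantage of $2/\sqrt3$ is enough to protect a well-chosen proposal from every majority, regardless of the number of issues. The existence proofs apply to weighted voters as well, since majority families allow arbitrary weights.

The main computational question is whether the running time of Theorem~\ref{thm:algorithm} can be made polynomial in $n$, $d$, and $1/\varepsilon$ simultaneously. The number of moves is already small, so the obstacle is the search for a challenger.

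It would also be interesting to determine the best guarantee when the challenger needs a supermajority, or when distances are measured in other norms. Finally, a plurality point is a single representative of the electorate. We do not know whether our duality argument helps in selecting several representatives, as in proportionally fair clustering in Euclidean space \citep{MS20}. There, two deviating coalitions may be disjoint, so even the analogue of Lemma~\ref{lem:family}(a) fails.

\end{document}
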